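\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\TT{\mathbb T}
\renewcommand\t{\mathfrak t}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\fC{\mathfrak C}
\newcommand\fQ{\mathfrak Q}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\sT{\mathsf T}
\newcommand\KW{\mathsf{KW}}
\newcommand\vir{\mathrm{vir}}
\newcommand\orb{\mathrm{orb}}
\newcommand\To{\longrightarrow}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\At{At}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Pic{Pic}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
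\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}

\title{Kapustin-Witten invariants for projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solutions of the Kapustin-Witten equations on a projective surface $S$ give sheaves on the Calabi-Yau 4-fold $T^*S$. Their moduli space has a $\C^*$ action with compact fixed locus, but the action scales the Calabi-Yau form, so virtual localisation does not apply. When semistability implies stability we nevertheless construct an equivariant virtual cycle, and prove that the resulting invariants are unchanged by deformations. This solves a problem raised by Tanaka and Thomas.

The invariants vanish unless the instanton number is zero. On every projective surface for which the virtual dimension is zero, and in all but finitely many prime ranks, we prove that the invariants with nonzero 't~Hooft flux satisfy the relations imposed by S-duality.
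\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented Riemannian 4-manifold carrying a principal $PU(r)$-bundle $P$, where $r\ge2$. After the first subsection $S$ will always be a smooth connected complex projective surface.

\subsection{The Kapustin-Witten equations}
The equations of \cite{KW} involve a connection $A$, a 1-form $\varphi\in\Omega^1(\ad P)$ and a parameter $u$:
\begin{align*}
\big(F_A-\varphi\wedge\varphi+u\,d_A\varphi\big)^+&=0,\\
\big(u(F_A-\varphi\wedge\varphi)-d_A\varphi\big)^-&=0,\\
d_A^*\varphi&=0.
\end{align*}
Like the Vafa-Witten equations \cite{VW} they come from a topological twist of $\mathcal N=4$ Yang-Mills theory, in this case the twist behind geometric Langlands. A count of their solutions should therefore obey S-duality. The first obstacle to defining such a count is that the moduli space is noncompact.

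\subsection{The equations on a projective surface}
On a projective surface, solutions with $u=0$ correspond \cite{Ta} to polystable Higgs bundles in the sense of Simpson,
\begin{equation}\label{higgs}
(E,\theta),\qquad \theta\in\Hom(E,E\otimes\Omega_S),\qquad\theta\wedge\theta=0.
\end{equation}
Solutions with real $u\ne0$ correspond to flat complex connections; see \cite{LRT}.

Fix a polarisation, a line bundle $L$ and $c_2\in\Z$. We allow $E$ in \eqref{higgs} to be a torsion-free sheaf of rank $r$, with $\det E\cong L$ and $\tr\theta=0$. \emph{We assume that Gieseker semistability implies stability} for these pairs, and write $N$ for their moduli space. By the spectral construction $N$ parametrises compactly supported sheaves on $T^*S$. It therefore has a virtual cycle \cite{BJ,OT}, of real dimension $-(r^2-1)e(S)$.

\subsection{The problem with localisation}
Scaling $\theta$ defines a $\C^*$ action on $N$ with compact fixed locus. Tanaka and Thomas used the analogous action on $K_S$ to define Vafa-Witten invariants. In \cite[Section 1.13]{TT} they proposed defining Kapustin-Witten invariants in the same way, and identified the obstacle: the Calabi-Yau form of $T^*S$ has weight 2. The localisation formula since proved by Oh and Thomas \cite{OT} needs weight 0.

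No general formalism can remove this obstacle. We show in Proposition \ref{nogo} that in weight 2 there is no deformation invariant extension of the Oh-Thomas count from compact spaces to spaces with compact fixed locus. So a solution has to use the geometry of Higgs sheaves.

\subsection{Twisting the cone and an $SU(r)$ invariant}
The virtual cycle is made from a cone in an orthogonal bundle. Since the cone is preserved by dilations, we are free to compose the $\C^*$ action with a dilation. Exactly one choice makes the quadratic form invariant. It lifts the virtual cycle to equivariant Chow homology, where we can integrate it to get
$$
\KW_{r,L,c_2}(S)\ \in\ \Q\cdot t^{(r^2-1)e(S)/2}.
$$
Here $t$ is the equivariant parameter. We construct an orientation which is canonical up to one overall sign.

For a general space this lift jumps in families. Our first result is that for Higgs sheaves it does not. Let $\Delta=2rc_2-(r-1)c_1(L)^2$.

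\begin{thm}\label{A}
If $\Delta\ne0$ then $\KW_{r,L,c_2}(S)=0$. For all $\Delta$ the invariant $\KW_{r,L,c_2}(S)$ is constant, up to the choice of overall sign, in connected polarised families of pairs $(S,L)$ in which semistability implies stability.
\end{thm}

When $\Delta\ne0$, reflection in the Atiyah class of $E$ fixes the cone and reverses the orientation. When $\Delta=0$, nonabelian Hodge theory forces the cones to form a flat family.

\subsection{'t Hooft flux}
When $\Delta=0$ the points of $N$ give flat $PGL_r(\C)$-connections, and the fixed points are variations of Hodge structure. In this case we need not ask the flux $w=c_1(L)\bmod r$ to be algebraic. Identifying $\mu_r$ with $\Z/r$, we define invariants
$$
\KW_w(S),\qquad w\in H^2(S,\Z/r),
$$
which are constant under \emph{all} projective deformations of $S$ (Theorem \ref{definv}).

\subsection{Calculations and S-duality}
The invariants vanish on non-minimal surfaces (Proposition \ref{rational}). On an irreducible compact quotient of the bidisc they see only the two uniformising local systems, each of which contributes $\pm(2t^2)^{3\chi(\cO_S)}$ (Section \ref{bidisc}).

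The physical partition function is a number, and can be nonzero only in virtual dimension zero, that is when $e(S)=0$. Since only instanton number zero contributes, it should not depend on the coupling. The S-duality transformation of \cite[Section 3]{VW} then becomes a system of linear equations relating different fluxes,
\begin{equation}\label{Sdual}
Z_w\ =\ r^{-b_2(S)/2}\sum_{v\in H^2(S,\Z/r)}e^{2\pi i\,v\cdot w/r}\,Z_v.
\end{equation}

\begin{thm}\label{B}
Let $S$ be any projective surface with $e(S)=0$. There is an explicit integer $d(S)\ge1$ such that the following hold for every prime $r\nmid d(S)$. All flat $PGL_r(\C)$-connections with nonzero flux are irreducible. With the orientations of Section \ref{euler0}, there is a unique solution of \eqref{Sdual} such that
$$
Z_w\ =\ \KW_w(S)\qquad\text{for all }w\ne0.
$$
\end{thm}

Thus only the single number $Z_0$ is free in the $r^{b_2(S)}$ equations \eqref{Sdual}. We have $d(S)=1$ for ruled and abelian surfaces, and for the product of any curve with an elliptic curve. In general it is given by \eqref{dS}.

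\subsection{Earlier work}
Our equivariant cycle is closer in spirit to the Behrend-weighted invariant $\mathsf{vw}$ of \cite{TT} than to their $\mathsf{VW}$; compare the different localisations studied in \cite{JT}. Kool, Manschot and Thomas \cite{KMT} apply Oh-Thomas cycles to the $PU(r)$ monopole equations, where the action does preserve the quadratic form. Shifted symplectic aspects of nonabelian Hodge theory and the Kapustin-Witten equations are studied in \cite{KTY}.

That a nonisotropic cosection kills the Oh-Thomas cycle is due to Kiem and Park \cite[Theorem 8.12]{KP}. Cosections coming from deformations of the 4-fold are used in \cite{BKP}; ours comes from the quantisation of $T^*S$.

On the product of a curve and an elliptic curve, Theorem \ref{B} is a numerical form of Hausel-Thaddeus mirror symmetry \cite{HT}; see \cite{Ne} for the link to Vafa-Witten theory. S-duality was used to determine zero flux terms on the 4-torus in \cite{HO}. Our proof relies on Euler characteristics computed by Hausel, Letellier and Rodriguez-Villegas \cite{HLRV}.

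\subsection{Semistable case and other limitations}
We do not define contributions from strictly semistable pairs. In particular $Z_0$ in Theorem \ref{B} is a prediction, and we do not identify it with a count. We do not prove \eqref{Sdual} for composite $r$ or for $r\mid d(S)$, and we make no comparison with an analytic count of solutions. Theorem \ref{A} also shows that this theory is much smaller than Vafa-Witten theory, as its generating series in $c_2$ has at most one term.

\subsection{Notation}
We write $\t$ for the weight one representation of $\C^*$, so $t=c_1(\t)$. Chow groups have rational coefficients. Any projection down $S$, or down a curve, is called $p$, and we omit obvious pullbacks. For a Deligne-Mumford stack, $e^{\orb}$ is the Euler characteristic of the coarse space with each point weighted by $1/|\mathrm{Aut}|$.

\section{Obstruction theory}

\subsection{Moduli spaces}\label{moduli}
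Simpson \cite{Si2} constructs $N$ as a quasi-projective scheme with a linearised $\C^*$ action. The Hitchin map is proper, and the fixed locus is compact because it lies in the zero fibre.

We also use the moduli stack of semistable $PGL_r$-Higgs bundles with vanishing rational Chern classes. We need three facts about it from \cite{Si1} and \cite[Part II, Sections 6--10]{Si2}. The relative statements are collected in \cite{dCM}, and (S3) builds on \cite{GM}.
\begin{enumerate}
\item[(S1)] The stack is $[R/PGL_r]$, where $R$ is quasi-projective with a linearised action of $PGL_r\times\C^*$. It has a quasi-projective good quotient $M_{\mathrm{Dol}}$ with proper Hitchin map. The same holds for a smooth projective family of surfaces with a section.
\item[(S2)] $M_{\mathrm{Dol}}$ is homeomorphic to the character variety of representations $\rho\colon\pi_1(S)\to PGL_r(\C)$. The correspondence preserves automorphism groups, pullbacks and cohomology. In a family it is a homeomorphism of total spaces.
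\item[(S3)] If $\rho$ is irreducible, the universal deformation space of the corresponding Higgs bundle is the completion at $0$ of
$$\big\{\xi\in H^1(S,\ad\rho)\colon[\xi,\xi]=0\big\}.$$
\end{enumerate}

The \emph{flux} $w(\rho)\in H^2(S,\Z/r)$ is the obstruction to lifting $\rho$ to $SL_r$. Take those connected components of the character variety which have flux $w$ and contain no reducible representation. We let $\cN_w$ be the corresponding open and closed substack of $[R/PGL_r]$. It is a separated Deligne-Mumford stack with compact $\C^*$-fixed locus.

\begin{lem}\label{irred}
If $r$ is prime and $H_1(S,\Z)$ has no $r$-torsion, every $\rho$ with $w(\rho)\ne0$ is irreducible.
\end{lem}

\begin{proof}
Given an invariant subspace of dimension $0<r'<r$, its determinant trivialises $r'w$ in $H^2(S,\C^*)$. The kernel of $H^2(S,\mu_r)\to H^2(S,\C^*)$ is $H^1(S,\C^*)/r=0$. So $r'w=0$ and $w=0$.
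\end{proof}

\begin{lem}\label{flat}
If $\Delta=0$ and $w=c_1(L)\bmod r$, then $\cN_w=\big[N/\Pic(S)[r]\big]$.
\end{lem}

\begin{proof}
Let $(E,\theta)$ be slope semistable. Let $E_i$ be its slope stable factors, of ranks $r_i$, and set $\mu_i=c_1(E_i)/r_i$. Then
$$
0\ =\ \frac{\Delta(E)}r\ =\ \sum_i\frac{\Delta(E_i)}{r_i}-\frac1r\sum_{i<j}r_ir_j(\mu_i-\mu_j)^2.
$$
Apply the Hodge index theorem, and Simpson's inequality $\Delta(E_i^{**})\ge0$ \cite{Si0}. We find that each $E_i$ is locally free with $\Delta(E_i)=0$, and that the $\mu_i$ are numerically equal. So the $E_i$ have equal reduced Hilbert polynomials and $(E,\theta)$ is Gieseker semistable. By our assumption it is stable, so there is only one factor.

Thus $(E,\theta)$ is a slope stable Higgs bundle, and its projectivisation corresponds to an irreducible $\rho$. Conversely a $PGL_r$-bundle of flux $w$ lifts to a vector bundle of determinant $L$, and the lifts form a torsor under $H^1(S,\mu_r)=\Pic(S)[r]$.
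\end{proof}

\subsection{Deformation theory}
Let $M$ denote either $N$ or $\cN_w$. On $M\times S$ let $\g$ be the trace-free part of $R\mathcal Hom(E,E)$ for the (twisted) universal sheaf $E$; on $\cN_w$ this is the adjoint bundle. The virtual tangent complex is
\begin{equation}\label{TT}
\TT\ =\ Rp_*\big(\g\xrightarrow{[\theta,\,\cdot\,]}\g\otimes\Omega_S\,\t\xrightarrow{[\theta,\,\cdot\,]}\g\otimes K_S\,\t^2\big)[1].
\end{equation}
Cup product and trace give a nondegenerate equivariant pairing
\begin{equation}\label{pairing}
q\colon\TT\otimes\TT\To\t^2[-2].
\end{equation}
By stability and duality $\TT$ is perfect of amplitude $[0,2]$. By Riemann-Roch its rank is $-(r^2-1)e(S)$.

The derived stack of Higgs sheaves is $(-2)$-shifted symplectic \cite{PTVV,BD}, as is the derived stack of $PGL_r$-Higgs bundles. The derivative of $(E,\theta)\mapsto(\det E,\tr\theta)$ is the trace \cite{STV}. So its derived fibre over $(L,0)$ has tangent complex \eqref{TT}, and the symplectic form restricts there to the nondegenerate form \eqref{pairing}.

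It follows that $\TT^\vee$ is an equivariant obstruction theory for $M$. By \cite{BBJ} and \cite[Section 4]{OT} the intrinsic normal cone is isotropic for $q$. For a family of surfaces, \eqref{TT} gives a relative obstruction theory.

\subsection{Orientations}\label{orient}
The trivialisations of $\det\TT$ compatible with $q$ form a double cover of $M$. An orientation is a section of it. General existence results can be found in \cite{Bo}; here a direct construction also gives us control of signs.

Scaling $\theta$ to zero is a deformation over $\mathbb A^1$, so it does not change the double cover. The cover of $N$ is therefore pulled back from the stack $\cM$ of all torsion-free sheaves with invariants $(r,L,c_2)$.

\begin{prop}\label{or}
The stack $\cM$ is connected and its orientation cover is trivial. So $N$ has an orientation which is canonical up to an overall sign.
\end{prop}

\begin{proof}
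For $n\gg0$, generic sections present any $E\in\cM$ as an extension of $L((r-1)n)\otimes I_Z$ by $\cO(-n)^{\oplus(r-1)}$, with $Z$ finite. Scaling the extension class to zero and using the connectedness of the Hilbert scheme shows that $\cM$ is connected.

At $\theta=0$ the outer terms of \eqref{TT} form a hyperbolic summand, which has a standard orientation. It remains to orient $Rp_*(\g\otimes\Omega_S)$. Choose a line bundle $A$ and a map $s\colon A\to\Omega_S$ with finite reduced zero locus. Set $A'=K_S\otimes A^{-1}$. The bundle $A\oplus\Omega_S\oplus A'$ has a $K_S$-valued symplectic form, so we get self-dual complexes
$$
A\xrightarrow{(\lambda,\,s,\,0)}A\oplus\Omega_S\oplus A'\To A',\qquad\lambda\in\mathbb A^1,
$$
whose second arrow is adjoint to the first. For $\lambda\ne0$ this is $\Omega_S$. For $\lambda=0$ it is the sum of $A\oplus A'$ and the Koszul complex of $s$. So $Rp_*(\g\otimes\Omega_S)[1]$ deforms to the sum of a hyperbolic complex and the complexes $\g|_z$, for $z$ a zero of $s$. Each $\g|_z$ carries a nonzero multiple of the trace form.

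Now $\g|_z$ is pulled back from the stack of perfect complexes of rank $r$ and amplitude $[-1,0]$. This stack is smooth, being covered by spaces of matrices, and contains $BGL_r$ as a dense open substack. The orientation cover is trivial over $BGL_r$ because $GL_r$ is connected. By normality it is trivial everywhere.
\end{proof}

The same choice of $(A,s)$ orients every $\cN_w$, compatibly with Lemma \ref{flat}. In a family of surfaces the choices can be made \'etale locally on the base. Orientations are automatically invariant under the connected group $\C^*$.

\section{The $SU(r)$ Kapustin-Witten invariant}

\subsection{The twisted cone}
By \eqref{pairing} the complex $\TT\,\t^{-1}$ is \emph{equivariantly} self-dual. Choose a self-dual resolution
\begin{equation}\label{res}
\TT\,\t^{-1}\ \cong\ \{U\To W\To U^*\},
\end{equation}
where $W$ is an equivariant special orthogonal bundle.\footnote{Strictly, this and the following constructions take place on the approximations $(R\times\mathsf U)/(G\times\C^*)$ which define the equivariant Chow groups of $M=[R/G]$ \cite{EG2}. These are quasi-projective schemes, so \cite[Section 1]{Pa} applies to them as it stands. Independence of $\mathsf U$ follows from compatibility with flat pullback.} Let $\fQ\subset W$ be the locus of isotropic vectors. The intrinsic normal cone pulls back to a cone $\fC\subset\fQ$.

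The natural action preserving $\fC$ is the one on $W\otimes\t$. But $\fC$ is also preserved by dilations, so it is invariant under the action on $W$ as well. We use this second action to define
$$
[\fC]\ \in\ A_*^{\C^*}(\fQ).
$$
When $W$ has rank $2n$ there is a square root Gysin map
$$
\sqrt{0^!}\colon A_*^{\C^*}(\fQ)\To A_{*-n}^{\C^*}(M);
$$
see \cite{OT}, \cite{KP} and \cite[Section 1]{Pa}. It commutes with flat pullback, proper pushforward and Gysin maps, and changes sign with the orientation. We set
\begin{equation}\label{cycle}
[M]^{\vir}\ :=\ \sqrt{0^!}\,[\fC]\ \in\ A^{\C^*}_{-(r^2-1)e(S)/2}(M),
\end{equation}
or zero if the rank is odd. By \cite[Section 1]{Pa} this is independent of the resolution \eqref{res}. On forgetting the action it becomes the Oh-Thomas cycle.

If $M$ is smooth then $\mathrm{Ob}=h^1(\TT)$ is a vector bundle, $\fC$ is the image of $U$, and
\begin{equation}\label{smooth}
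[M]^{\vir}\ =\ \sqrt e\,\big(\mathrm{Ob}\otimes\t^{-1}\big)\cap[M],
\end{equation}
where $\sqrt e$ is the Edidin-Graham class \cite{EG1}.

\subsection{Localisation}
To integrate \eqref{cycle}, push it to the coarse moduli space and invert $t$. By the localisation theorem \cite{EG2} it is then the pushforward of a unique class on the compact fixed locus, whose degree we take.

\begin{defn}
With the orientations of Section \ref{orient}, set
$$
\KW_{r,L,c_2}(S)\ :=\ \int_{[N]^{\vir}}1,\qquad\KW_w(S)\ :=\ \int_{[\cN_w]^{\vir}}1.
$$
\end{defn}

When $\Delta=0$, Lemma \ref{flat} gives
\begin{equation}\label{compare}
\KW_{r,L,c_2}(S)\ =\ \big|H^1(S,\Z/r)\big|\cdot\KW_w(S),\qquad w=c_1(L)\bmod r.
\end{equation}

\subsection{Why deformation invariance is not formal}
The usual proof of deformation invariance produces a rational equivalence between the limit of the cones and the cone of the limit. That equivalence need not be preserved by dilations, so it does not apply to \eqref{cycle}. No other general definition would do better.

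\begin{prop}\label{nogo}
Consider $\C^*$-schemes with compact fixed locus, equipped with an oriented isotropic obstruction theory whose pairing has weight 2. There is no deformation invariant of such spaces which equals the degree of the Oh-Thomas cycle whenever the space is compact of virtual dimension zero.
\end{prop}

\begin{proof}
Let $\C^*$ act on $\mathbb A^1\ni z$ with weight 1. Give the bundle $\t\oplus\t$ the quadratic form $xy$, which has weight 2. The sections $(az,bz)$ with $ab=0$ form a connected family of equivariant isotropic sections. Their zero schemes all have fixed locus $\{0\}$. For $(a,b)=(1,0)$ and $(0,1)$ the zero scheme is a reduced point. The two Oh-Thomas degrees are $+1$ and $-1$, because the two isotropic lines have opposite signs.
\end{proof}

\section{Vanishing theorems}

\subsection{Reflections}
We need the following equivariant form of \cite[Theorem 8.12]{KP}.

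\begin{lem}\label{reflect}
Let $f\colon M'\to M$ be smooth, quasi-projective and equivariant, with $f^*$ injective on equivariant Chow groups. Suppose $a\in H^1(M',f^*\TT\,\t^{-1})$ is invariant and $q(a,a)$ is nowhere zero. Then $[M]^{\vir}=0$.
\end{lem}

\begin{proof}
Pull back to a quasi-projective approximation of $[M'/\C^*]$, and then, by Jouanolou's trick, to an affine bundle $Y$ over it whose total space is affine. It is enough to prove the vanishing on $Y$.

There $a$ is represented by a section of $W$ which maps to zero in $U^*$. So $q(a,\,\cdot\,)$ is a cosection of $\operatorname{coker}(U\to W)$. Through any point of $Y$ there passes a local slice which is \'etale over $M$. On it $\{U\to W\}$ is dual to a perfect obstruction theory with cone $\fC$. By cone reduction \cite[Corollary 4.5]{KL}, the support of $\fC$ therefore lies in $a^\perp$.

So the reflection
$$
v\ \longmapsto\ v-\frac{2q(a,v)}{q(a,a)}\,a
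$$
fixes the cycle $[\fC]$. It is an isometry of $W$ reversing the orientation. Hence $\sqrt{0^!}[\fC]=-\sqrt{0^!}[\fC]$.
\end{proof}

\subsection{Atiyah classes}

\begin{thm}\label{vanish}
If $\Delta\ne0$ then $[N]^{\vir}=0$ in $A^{\C^*}_*(N)$.
\end{thm}

\begin{proof}
We apply Lemma \ref{reflect} to the first order obstruction to deforming $\theta$ to a $\lambda$-connection. All constructions are made for the universal sheaf on $N\times S$.

A Higgs sheaf is a module over $\mathcal A=\Sym T_S$. Let $\cD_k$ be the sheaf of differential operators on $S$ of order $\le k$, and let $\mathcal R$ be the quotient of the Rees algebra $\bigoplus_k\lambda^k\cD_k$ by $\lambda^2$. It is locally free over $\cO_S$, and $\mathcal R/\lambda\mathcal R\cong\mathcal A\cong\lambda\mathcal R$. Set
$$
J=\ker(\mathcal R\otimes_{\cO}E\to E),\qquad J_0=\ker(\mathcal A\otimes_{\cO}E\to E).
$$
Then $J$ is an extension of $J_0$ by $\lambda\mathcal R\otimes E\cong\mathcal A\otimes E$, inside which $\lambda J$ is identified with $J_0$. So we get an extension of $\mathcal A$-modules
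\begin{equation}\label{ext}
0\To\lambda E\To J/\lambda J\To J_0\To0.
\end{equation}
Splicing it with $0\to J_0\to\mathcal A\otimes E\to E\to0$ gives a class in $\Ext^2_{\mathcal A}(E,E)$. Let $a$ be its trace-free part. Since $\lambda$ has the same weight as $T_S$, this is an invariant element of $H^1(N,\TT\,\t^{-1})$.

We compute $q(a,a)$ at a closed point. The description \eqref{TT} of $R\Hom_{\mathcal A}(E,E)$ comes from the Koszul resolution $\mathcal A\otimes\Lambda^\bullet T_S\otimes E$ of $E$. Its terms of positive degree resolve $J_0$. So \eqref{ext} lifts $a$ to the subcomplex of forms of degree $\ge1$. On a surface the pairing of two such classes depends only on their images in $\Ext^1_S(E,E\otimes\Omega_S)$.

The image of \eqref{ext} is its pullback along
$$
T_S\otimes E\To J_0,\qquad v\otimes e\ \longmapsto\ v\otimes e-1\otimes\theta_v(e).
$$
This map lifts to
$$
\cD_1\otimes E\To J/\lambda J,\qquad D\otimes e\ \longmapsto\ \lambda D\otimes e-1\otimes\theta_{\sigma(D)}(e),
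$$
where $\sigma$ is the symbol. The lift takes $1\otimes e$ to $\lambda e$. The pullback is therefore
$$
0\To E\To\cD_1\otimes E\To T_S\otimes E\To0,
$$
whose class is $\pm\At(E)$. Traces of powers of the Atiyah class give the Chern character \cite[Section 10.1]{HL}. Up to a nonzero universal constant we get
$$
q(a,a)\ =\ \int_S\Big(2\,\mathrm{ch}_2(E)-\frac{c_1(E)^2}r\Big)\ =\ -\frac\Delta r\ \ne\ 0.\qedhere
$$
\end{proof}

\subsection{Rational curves}

\begin{prop}\label{rational}
If $S$ contains a smooth rational curve $D$ with $D^2\ne0$, then $[\cN_w]^{\vir}=0$ for every $w$.
\end{prop}

\begin{proof}
Fix $x\in D$. By (S2) every point of $\cN_w$ restricts to the trivial Higgs bundle on $D$. So $\g|_{\cN_w\times D}$ is the pullback of $\g|_x$. The connecting map of the residue sequence
$$
0\To\g\otimes\Omega_S^\bullet\To\g\otimes\Omega_S^\bullet(\log D)\To\g\otimes\Omega_D^{\bullet-1}\To0
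$$
is then an equivariant Gysin map $\gamma\colon\g|_x\to\TT\,\t^{-1}[1]$. By the self-intersection formula,
$$
q(\gamma\xi,\gamma\xi)\ =\ \pm D^2\cdot\tr(\xi^2).
$$
Let $M'\to\cN_w$ be the space of reductions, to the diagonal torus, of the universal $PGL_r$-bundle at $x$. It is an affine bundle over a flag bundle, so pullback is injective on Chow groups. Any trace-free diagonal matrix $\xi$ defines an invariant section of $\g|_x$ over $M'$. Choose one with $\tr(\xi^2)\ne0$ and apply Lemma \ref{reflect}.
\end{proof}

\section{Deformation invariance}

Simpson conjectured that moduli of Higgs bundles with vanishing Chern classes are \'etale locally trivial in families \cite[Conjecture 9.3]{Si3}. We need only that their normal cones vary flatly, which we get from the following.

\begin{lem}\label{normal}
Let $(B,0)$ be a smooth pointed curve, let $Y\subset\mathbb A^n\times B$ be a closed subscheme with ideal $I$, and let $x\in Y_0$ be a closed point. Suppose every neighbourhood of $x$ contains a closed point $y\in Y_b$, $b\ne0$, with
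$$
\widehat\cO_{Y_b,y}\ \cong\ \widehat\cO_{Y_0,x}.
$$
Then at $x$ every $I^k/I^{k+1}$ is flat over $B$, and its formation commutes with restriction to the fibre over $0$.
\end{lem}

\begin{proof}
It is enough to show that each thickening $V(I^k)$ is flat over $B$ at $x$. Two surjections from $\C[\![z_1,\dots,z_n]\!]$ to the same ring differ by an automorphism of the source. So $V(I^k)$ satisfies the same hypothesis as $Y$, and we may assume $k=1$.

Shrink $B$ so that $0$ is cut out by a function $s$. Let $J\subset\cO_Y$ be the ideal of $s$-power torsion. It defines a subscheme $Y'$ which is flat along the central fibre and equals $Y$ away from it. For each $j$ the function
$$
y\ \longmapsto\ \dim\cO_{Y'_b,y}/\mathfrak m_y^j,\qquad y\in Y_b,
$$
is upper semicontinuous, as it is the fibre dimension of a coherent sheaf of relative principal parts. By hypothesis, then,
$$
\dim\cO_{Y'_0,x}/\mathfrak m_x^j\ \ge\ \dim\cO_{Y_0,x}/\mathfrak m_x^j\qquad\text{for all }j.
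$$
So the surjection $\cO_{Y_0,x}\to\cO_{Y'_0,x}$ is an isomorphism. By the flatness of $Y'$ its kernel is $J_x/sJ_x$. By Nakayama's lemma $J_x=0$.
\end{proof}

\begin{thm}\label{definv}
Let $\mathcal S\to B$ be a smooth projective family of surfaces over a connected variety, with a locally constant class $w_b\in H^2(S_b,\Z/r)$. For any orientation of the relative moduli stack, $\KW_{w_b}(S_b)$ is independent of $b$.
\end{thm}

\begin{proof}
We may assume $B$ is a smooth affine curve and that the family has a section. By (S2) the stacks $\cN_{w_b}$ are the fibres of an open and closed substack $\cN\to B$ of the relative moduli stack. By (S1) its fixed locus is proper over $B$.

Take an \'etale chart $Y\to\cN$ with $Y$ closed in $\mathbb A^n\times B$. Let $x$ be a point of any fibre $Y_0$, with corresponding representation $\rho$. Keeping $\rho$ fixed as $b$ varies defines, by (S2), a continuous local section of the coarse space of $\cN$ through the image of $x$. The map from $Y$ to the coarse space is open. So every neighbourhood of $x$ contains points $y$ in other fibres which correspond to $\rho$. The cone in (S3) depends only on $\rho$ and the topology of the surface. Thus Lemma \ref{normal} applies at $x$.

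It follows that the relative intrinsic normal cone of $\cN/B$ is flat over $B$, and that its fibres are the intrinsic normal cones of the fibres. Choose a resolution \eqref{res} over $\cN$. We get a cone $\fC\subset W$ which is flat over $B$ with fibres $\fC_b$. Its support lies in $\fQ$ since this holds fibrewise. Flatness gives
$$
i_b^![\fC]\ =\ [\fC_b]
$$
as an equality of \emph{cycles}, so it holds equivariantly for the twisted action. As $\sqrt{0^!}$ commutes with $i_b^!$, each $[\cN_{w_b}]^{\vir}$ is the restriction of the single class $\sqrt{0^!}[\fC]\in A_*^{\C^*}(\cN)$.

Push this class to the coarse space and localise it to the fixed locus. Both operations commute with $i_b^!$. Conservation of number on the fixed locus, which is proper over $B$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $\Delta\ne0$ use Theorem \ref{vanish}. For $\Delta=0$ use \eqref{compare} and Theorem \ref{definv}, with the local orientations of Section \ref{orient}. By Proposition \ref{or} these restrict on each fibre to the canonical orientation, up to an overall sign.
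\end{proof}

\section{Calculations on products and quotients of the bidisc}

\subsection{Products of curves}
Let $S=C\times C'$ and let $w$ be pulled back from a generator of $H^2(C,\Z/r)$. If $\rho$ has flux $w$ then it is irreducible on $\pi_1(C)$. The mixed K\"unneth component of $w$ vanishes, so lifts to $SL_r$ of $\rho(\pi_1C)$ and $\rho(\pi_1C')$ commute. By Schur's lemma $\rho$ is trivial on $\pi_1(C')$.

Pullback from $C$ is also an isomorphism on $H^1(\ad\rho)$. So $\cN_w$ is the smooth stack $\mathcal H$ of $PGL_r$-Higgs bundles on $C$ with this flux. By the K\"unneth formula $\mathrm{Ob}=(T_{\mathcal H}\oplus T_{\mathcal H}\,\t)^{\oplus g(C')}$, so \eqref{smooth} gives
$$
\KW_w(C\times C')\ =\ \pm\int_{\mathcal H}e(T_{\mathcal H})^{g(C')}.
$$
For $C'=\mathbb P^1$ this is the equivariant integral of $1$ over Hitchin's space, a quantity of the kind studied in \cite{MNS}.

\subsection{Quotients of the bidisc}\label{bidisc}
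Let $S$ be the quotient of the bidisc by a torsion-free irreducible cocompact lattice in $PSL_2(\mathbb R)^2$, and take $r=2$. Then
$$
\Omega_S=L_1\oplus L_2,\qquad c_1(L_i)^2=0,\qquad c_1(L_1)c_1(L_2)=e(S)=4\chi,
$$
where $\chi=\chi(\cO_S)>0$. By \cite[Chapters VII and IX]{Ma}, every $\rho$ has $H^1(\ad\rho)=0$, and every irreducible $\rho$ is either unitary or one of the two projections $\rho_1,\rho_2$. So each is an isolated point, whose contribution is given by \eqref{smooth}.

If $\rho$ is unitary then $\theta=0$ and the weight 1 part of $\mathrm{Ob}$ is $H^1(\g\otimes\Omega_S)$. This is nonzero since $\chi(\g\otimes\Omega_S)=-6\chi$. So $\rho$ contributes zero by Lemma \ref{reflect}.

For $\rho_1$ we have $\g=L_1\t\oplus\cO\oplus L_1^{-1}\t^{-1}$. The complex in \eqref{TT} is quasi-isomorphic to
$$
\big(L_1^{-1}\t^{-1}\oplus L_1^2\,\t^2[-1]\big)\otimes\big(\cO\oplus L_2\,\t[-1]\big).
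$$
Its cohomology is concentrated in degree 2. By Riemann-Roch each of the four summands contributes dimension $3\chi$, so
$$
\mathrm{Ob}\otimes\t^{-1}\ =\ \big(\t^{-2}\oplus\t^{-1}\oplus\t\oplus\t^2\big)^{\oplus3\chi}.
$$
The same holds for $\rho_2$. Since $w(\rho_i)=c_1(L_i)\bmod2$, we obtain the following.

\begin{prop}
We have
$$
\KW_w(S)\ =\sum_{i\colon c_1(L_i)\equiv w}\pm\big(2t^2\big)^{3\chi(\cO_S)}.
$$
In particular if $S$ is not spin then exactly two of these invariants are nonzero. \hfill$\square$
\end{prop}

\section{Calculations on surfaces with Euler number zero}\label{euler0}
In this Section $e(S)=0$ and $r$ is prime. We write $H=H^2(S,\Z/r)$ and $\zeta=e^{2\pi i/r}$.

\subsection{Self-dual functions}
Let $V$ be a $2n$-dimensional vector space over $\Z/r$ with a split quadratic form $Q$. Its bilinear form is $v\cdot w=Q(v+w)-Q(v)-Q(w)$. Call a function on $V$ \emph{self-dual} if it is fixed by the Fourier transform $\widehat Z(w)=r^{-n}\sum_v\zeta^{v\cdot w}Z(v)$. Set
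$$
\Theta_V\ :=\ 1_{\{Q=0\}}+r^{n-1}1_{\{0\}}.
$$

\begin{lem}\label{fourier}
$\Theta_V$ is self-dual. If $\ell\subset V$ is an isotropic line and $Z$ is self-dual on $\ell^\perp/\ell$, then its pullback to $\ell^\perp$, extended by zero, is a self-dual function $Z^\uparrow$ on $V$.
\end{lem}

\begin{proof}
Write $1_{\{Q=0\}}=\frac1r\sum_j\zeta^{jQ}$. As $Q$ is split, the transform of $\zeta^{jQ}$ is $\zeta^{-Q/j}$ for $j\ne0$. So the terms with $j\ne0$ are permuted. The term $j=0$ is exchanged with $r^{n-1}1_{\{0\}}$. For the second claim, sum first over the cosets of $\ell$.
\end{proof}

For the surfaces below to which we apply this, $H^*(S,\Z)$ has no $r$-torsion, the signature is zero, and the intersection form is even if $r=2$. Then $Q(w)=w^2/2$ is a split quadratic form on $H$. A flat connection has a topological lift to $GL_r$, and this has $\Delta=0$. Therefore
\begin{equation}\label{isotropic}
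Q(w(\rho))\ =\ 0.
\end{equation}

\subsection{Orientations}
On each minimal surface below we specify a line \emph{sub-bundle} $A\subset\Omega_S$, and use it in Section \ref{orient}. The Higgs fields will take values in $\g\otimes A$. The orientation is then the standard one determined by the half
\begin{equation}\label{half}
\TT'\ =\ Rp_*\big(\g\to\g\otimes A\,\t\big)[1]
\end{equation}
of $\TT$. When $\TT'$ has amplitude $[0,1]$, this orientation makes its degree 1 term a positive isotropic subspace, up to a sign. The sign depends only on the rank of $\TT'$, because the stack of such complexes of fixed rank is connected. The rank is independent of $w$, so we fix the overall sign to be $+$.

\subsection{Ruled and abelian surfaces}\label{easy}
These have torsion-free homology, and we set $d(S)=1$.

If $S$ is not minimal then its minimal model has $e<0$, so $S$ is ruled. All $\KW_w$ vanish by Proposition \ref{rational}.

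Suppose $S$ is a $\mathbb P^1$-bundle over an elliptic curve, or an abelian surface. Let $A$ be spanned by a nonzero holomorphic 1-form. Here $\pi_1(S)$ is free abelian, and the flux is given by the commutator pairing of $\rho$. An irreducible $\rho$ exists precisely when this pairing has rank 2. It is then the Heisenberg representation, which is unique up to conjugacy. Its image $(\Z/r)^2$ is its own centraliser. Moreover $\ad\rho$ is a sum of nontrivial characters, so $\TT$ and $\TT'$ are acyclic and $\rho$ contributes $r^{-2}$.

In the ruled case $\KW_w$ therefore agrees, for $w\ne0$, with $r^{-2}$ times the indicator function of the line spanned by a fibre. This line is its own orthogonal complement, so the function solves \eqref{Sdual}. In the abelian case $Q$ is the Pfaffian, so $\KW_w=r^{-2}\Theta_H(w)$ for $w\ne0$.

\subsection{Elliptic surfaces}
By the classification of surfaces, any other $S$ with $e(S)=0$ is elliptic, and its only singular fibres are multiples of smooth ones. So \cite[Chapter VI]{Be}, \cite{Se} it has the form
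$$
S\ =\ (F\times C')/G,
$$
where $F$ is an elliptic curve, $g(C')\ge1$, and the finite group $G$ acts diagonally, freely on the product and faithfully on $C'$. Let
$$
f\colon S\To\cC=[C'/G]
$$
be the smooth fibration over the base orbifold. Its coarse curve $C$ has genus $g$, with cone points of orders $m_1,\dots,m_l$. The fundamental groups of $F$, $S$ and $\cC$ form an exact sequence
$$
1\To\Lambda\To\Gamma\To\Pi\To1.
$$
The monodromy acts on $H^0(\Omega_F)$ by a character $\psi$ of order $k\in\{1,2,3,4,6\}$. Stabilisers of points of $C'$ act on $F$ by translations, so $\psi$ defines a flat line bundle $\cL$ on $C$. We have
$$
\Omega_S\ =\ A\oplus f^*\cL,\qquad A:=f^*K_{\cC}.
$$
From now on we assume $r$ does not divide
\begin{equation}\label{dS}
d(S)\ :=\ k\,m_1\cdots m_l.
\end{equation}

\begin{lem}\label{top}
The homology of $S$ has no $r$-torsion. The fibre class spans an isotropic line $\ell\subset H$, and
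$$
V\ :=\ \ell^\perp/\ell\ \cong\ H^1\big(\Pi,\Hom(\Lambda,\Z/r)\big)
$$
has dimension $4g$ if $k=1$, and $4g-4$ if $k>1$. If $r=2$ the intersection form is even.
\end{lem}

\begin{proof}
Since $r\nmid m_i$, the group $H_1(\Pi)$ has no $r$-torsion, and the mod $r$ cohomology groups of $\Pi$ that we need may be computed on $C$.

If $k=1$ then $S\to F/G$ restricts to an isogeny on $F$. So $\Lambda$ injects into $H_1(\Gamma)$ with quotient $H_1(\Pi)$. Hence there is no $r$-torsion, and every homomorphism $\Lambda\to\Z/r$ extends to $\Gamma$.

If $k>1$, let $\sigma$ generate the monodromy on $\Lambda$. Then $\det(\sigma-1)$ divides $k^2$, so is prime to $r$. Again there is no $r$-torsion, and now
\begin{equation}\label{noinv}
H^0(\Pi,\Lambda/r)\ =\ 0\ =\ H^2(\Pi,\Lambda/r).
\end{equation}
In both cases it follows that the Hochschild-Serre spectral sequence for $H^*(\Gamma,\Z/r)$ degenerates. This gives the claims about $\ell$ and $V$. Finally $K_S$ is numerically $\big(2g-2+\sum(1-1/m_i)\big)F$, which is 2-adically even when the $m_i$ are odd.
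\end{proof}

\subsection{Three types of flat connection}
Let $\sT\subset PGL_r$ be the diagonal torus, and let $s=\mathrm{diag}(1,\zeta,\dots,\zeta^{r-1})$. Its centraliser is $Z(s)=\sT\rtimes\Z/r$. The normaliser of $\langle s\rangle$ is $\sT\rtimes\mathrm{Aff}(\Z/r)$.

\begin{lem}\label{types}
Up to conjugacy, an irreducible $\rho\colon\Gamma\to PGL_r(\C)$ is of one of the following types.
\begin{enumerate}
\item[(I)] $w(\rho)\cdot F\ne0$, and $\rho|_\Lambda$ is a Heisenberg representation.
\item[(II)] $\rho(\Lambda)=\langle s\rangle$. The induced map $\pi\colon\Pi\to\mathrm{Aff}(\Z/r)$ factors through $\pi_1(C)$, and its image contains the translations.
\item[(III)] $\rho(\Lambda)=1$, so that $w(\rho)\in\ell$.
\end{enumerate}
Type (II) does not occur when $V=0$.
\end{lem}

\begin{proof}
The lifts to $SL_r$ of two generators of $\Lambda$ have commutator $\zeta^{w\cdot F}$. If this is nontrivial we have type (I). Otherwise the lifts commute. By Clifford's theorem $\C^r$ is then a sum of simultaneous eigenspaces, permuted transitively by $\Gamma$. As $r$ is prime, either there is one eigenspace and we have type (III), or there are $r$ lines.

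In the latter case the normal subgroup $\ker\psi\subset\Gamma$ is still transitive on the lines, since its index $k$ is prime to $r$. It centralises $\Lambda$, so it multiplies the $r$ eigencharacters by elements of $\Hom(\Lambda,\mu_r)$. They therefore form a coset of a subgroup of order $r$, which says that $\rho(\Lambda)=\langle s\rangle$. Moreover $\pi(\ker\psi)$ is the group of translations. The loops around cone points lie in $\ker\psi$ and have order prime to $r$ in $\Pi$, so $\pi$ kills them.

If $V=0$ then either $g=0$, and $\pi$ would be trivial, or $g=1$ and $k>1$. In the second case the image of $\pi$ would be abelian, so it would consist of translations. Then $\Lambda\to\langle s\rangle$ would be invariant under monodromy, contradicting \eqref{noinv} since $\Lambda$ is self-dual.
\end{proof}

\subsection{The virtual cycle}

\begin{prop}\label{euler}
For $w\ne0$, the invariant $\KW_w(S)$ is $e^{\orb}$ of the stack of representations of $\Gamma$ with flux $w$.
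\end{prop}

\begin{proof}
By Lemmas \ref{irred} and \ref{top} these representations are irreducible. By Lemma \ref{types}, $\rho|_\Lambda$ factors through the finite group $\Lambda/r$, so its conjugacy class is locally constant.

A nonzero invariant of $\ad\rho\otimes\psi^j$ would identify a lift of $\rho$ with its twist by $\psi^j$. Taking determinants gives $\psi^{jr}=1$, so $\psi^j=1$. The invariant would then be a trace-free scalar, which is absurd. Thus
\begin{equation}\label{schur}
H^0(\Gamma,\ad\rho\otimes\psi^j)\ =\ 0\qquad\text{for all }j.
\end{equation}
Since $H^1(\Lambda,\C)=\psi\oplus\psi^{-1}$, the Hochschild-Serre sequence gives $H^1(\Gamma,\ad\rho)=H^1(\Pi,(\ad\rho)^\Lambda)$. The bracket in (S3) factors through $H^2(\Pi,(\ad\rho)^\Lambda)$, which vanishes by \eqref{schur} and duality. So $\cN_w$ is smooth.

By (S2), on each fibre of $f$ the Higgs field restricts to zero and $\g$ is a sum of torsion line bundles. The number of trivial summands is locally constant. So $\theta$ takes values in $\g\otimes A$, and $\TT$ is the direct sum of $\TT'$ \eqref{half} and its dual. Also $\h:=f_*\g$ is locally free, and $R^1f_*\g=\h\otimes\cL^{-1}$. For $\eta\in\Pic^0(C)$ set
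$$
T(\eta)\ :=\ Rp_*\big((\h\to\h\otimes K_{\cC}\,\t)\otimes\eta\big)[1].
$$
By \eqref{schur} and Serre duality on $\cC$, this is a vector bundle when $\eta$ is a power of $\cL$. So $\TT'$ has $h^0=T(\cO)=T_{\cN_w}$ and $h^1=T(\cL^{-1})$. By \eqref{smooth},
$$
[\cN_w]^{\vir}\ =\ e\big(T(\cL^{-1})\,\t^{-1}\big)\cap[\cN_w].
$$
As $\Pic^0(C)$ is connected, the integral is unchanged if we replace $\cL^{-1}$ by $\cO$. Serre duality gives $T(\cO)$ a symplectic form with values in $\t$. So $T(\cO)\,\t^{-1}\cong T^*_{\cN_w}$, and this has even rank. Hence
$$
\KW_w(S)\ =\ \int_{\cN_w}e(T_{\cN_w})\ =\ e^{\orb}\big(\cN_w^{\C^*}\big)\ =\ e^{\orb}(\cN_w).
$$
By (S2) this can be computed on the character variety.
\end{proof}

\subsection{Heisenberg terms}
Set $\kappa=r^{-2}$ if $k=1$, and $\kappa=1$ if $k>1$. By \eqref{noinv} this is $1/|H^0(\Pi,\Lambda/r)|$.

\begin{lem}\label{typeI}
If $w\cdot F\ne0$ then $\KW_w(S)=\kappa$ when $Q(w)=0$, and is zero otherwise.
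\end{lem}

\begin{proof}
Only type (I) contributes. Fix $c=w\cdot F$. It determines $\rho|_\Lambda$ up to conjugacy, with centraliser $\rho(\Lambda)\cong\Lambda/r$. Monodromy preserves $c$, so the obstruction to extending $\rho|_\Lambda$ to $\Gamma$ lies in $H^2(\Pi,\Lambda/r)$. For $k>1$ this group is zero. For $k=1$ we saw in Lemma \ref{top} that $\Lambda\to\Lambda/r$ extends to $\Gamma$. So the extensions, up to conjugacy, form a torsor under $H^1(\Pi,\Lambda/r)$. Each has $1/\kappa$ automorphisms.

The commutator pairing identifies $\Lambda/r$ with $\Hom(\Lambda,\Z/r)$, and so $H^1(\Pi,\Lambda/r)$ with $V$. Twisting $\rho$ by a cocycle $b$ changes the conjugation action of $\gamma\in\Gamma$ on the lifts of $\rho(\Lambda)$ by the commutator with $b(\gamma)$. It therefore changes $w(\rho)$ by $\pm b$ modulo $\ell$. So the extensions map bijectively to $\{w\colon w\cdot F=c\}/\ell$. Since $Q(w+aF)=Q(w)+ac$, each such coset contains exactly one isotropic vector. By \eqref{isotropic} this is the flux.
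\end{proof}

\subsection{Monomial terms}
The next Lemma computes type (II). It also computes the contribution of automorphisms in type (III).

\begin{lem}\label{typeII}
For $0\ne\alpha\in H^1(\Pi,\Z/r)$ and $a\in\Z/r$, let $\mathcal I_{\alpha,a}$ be the stack of homomorphisms $\rho'\colon\Pi\to Z(s)$ which lift $\alpha$ and have flux $aF$, modulo conjugation by $Z(s)$. Set $P=\prod_im_i^{r-1}$.
\begin{enumerate}
\item If $g\ge2$ then $e^{\orb}(\mathcal I_{\alpha,a})=0$, and type (II) contributes zero to every $\KW_w$.
\item If $g=k=1$ then $e^{\orb}(\mathcal I_{\alpha,a})=P/r^2$. Type (II) contributes $P/r^2$ to $\KW_w$ if $w\in\ell^\perp\setminus\ell$ is isotropic, and zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Fix the discrete data: $\alpha$ in the case of $\mathcal I_{\alpha,a}$, or $(\rho|_\Lambda,\pi)$ in type (II). Modulo $\sT$-conjugation, the representations with these data are empty or form a torsor under $H^1(\Pi,\sT)$. They have the constant finite stabiliser $H^0(\Pi,\sT)$. The group $H^1(\Pi,\sT)$ is a finite union of tori of dimension $(2g-2)(r-1)$, and the flux is locally constant. This proves (1).

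Now let $g=k=1$, and let $\Pi$ act on $\sT$ through $\alpha$. A cyclic permutation of $\sT$ has invariants $\langle s\rangle$ and no coinvariants. So $H^0(C,\sT)$ and $H^1(C,\sT)$ both have order $r$, while $H^2(C,\sT)=0$. By the exact sequence
$$
0\To H^1(C,\sT)\To H^1(\Pi,\sT)\To\bigoplus_i\Hom(\Z/m_i,\sT)\To0,
$$
the group $H^1(\Pi,\sT)$ has order $rP$. Dividing by $|H^0(\Pi,\sT)|=r$ and $|Z(s)/\sT|=r$ gives
$$
\sum_ae^{\orb}(\mathcal I_{\alpha,a})\ =\ P/r.
$$
Any $\beta\colon\Gamma\to\Z/r$ lifts to $\Z$, by Lemma \ref{top}. Lifts of $s$ and $\rho'(\gamma)$ have commutator $\zeta^{\pm\alpha(\gamma)}$, so
\begin{equation}\label{twist}
w(s^\beta\rho')\ =\ w(\rho')\pm\alpha\cup\beta.
\end{equation}
Taking $\beta\in H^1(C,\Z/r)$ shows that the $\mathcal I_{\alpha,a}$ are isomorphic for different $a$. Hence $e^{\orb}(\mathcal I_{\alpha,a})=P/r^2$.

In type (II) we have $\rho|_\Lambda=s^\beta$, where $\beta\ne0$ is determined up to scale. Choose one $\beta$ in each line and extend it to $\Gamma$. Since $\Lambda$ is central, $\rho=s^\beta\rho'$ for some $\rho'\in\mathcal I_{\alpha,a}$. By \eqref{twist} the triples $(\alpha,\beta,a)$ then correspond bijectively to those $w\in\ell^\perp$ whose image in
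$$
V\ =\ H^1(C,\Z/r)\otimes\Hom(\Lambda,\Z/r)
$$
is a tensor of rank one. These tensors are isotropic by \eqref{isotropic}. There are $(r^2-1)(r+1)$ of them, which is the number of nonzero isotropic vectors in a split 4-dimensional space.
\end{proof}

\subsection{Terms from the base}

\begin{lem}\label{typeIII}
$\KW_{aF}(S)$ is independent of $a\ne0$. It equals $-r^{2g-3}$ if $g\ge2$, and
$$
\frac{(r+1)P}{r^2}-\frac1r\qquad\text{if }g=k=1.
$$
\end{lem}

\begin{proof}
By Lemmas \ref{types} and \ref{typeII} only type (III) contributes. So $\KW_{aF}=e^{\orb}(\mathcal X_a)$, where $\mathcal X_a$ is the stack of representations of $\Pi$ with flux $a$. These stacks are Galois conjugate for different $a\ne0$, which gives the first claim.

An element of $PGL_r$ of order dividing $m_i$ has a unique lift $X_i\in SL_r$ with $X_i^{m_i}=1$. So the coarse space $\overline{\mathcal X}_a$ is a disjoint union, over the conjugacy classes of such $X_i$, of the varieties
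$$
\Big\{\textstyle\prod_{j=1}^g[A_j,B_j]\prod_iX_i=\zeta^a\Big\}\Big/\!\!\Big/\big(GL_r\times(\C^*)^{2g}\big),\qquad A_j,B_j\in GL_r.
$$
Treat $\zeta^{-a}$ as one more conjugacy class. The classes are generic in the sense of \cite{HLRV}: for $0<r'<r$, a product of $r'$ eigenvalues from each class is $\zeta^{-ar'}$ times a root of unity of order prime to $r$, so is not 1.

The Euler characteristics of these varieties are given in \cite[Section 1.2.3]{HLRV}. For $r$ prime the result is as follows. Let $\delta$ be 1 if all $X_i$ are central, and 0 otherwise. Let $n_i$ be the number of distinct orderings of the eigenvalues of $X_i$. The Euler characteristic is
$$
-\delta\,r^{2g-3}\quad\text{if }g\ge2,\qquad\quad\frac1r\Big((r+1)\prod_in_i-\delta\Big)\quad\text{if }g=1.
$$
The only central choice is $X_i=1$, and the $n_i$ sum to $m_i^{r-1}$ over all choices of conjugacy class. So $e(\overline{\mathcal X}_a)$ is $-r^{2g-3}$ or $\big((r+1)P-1\big)/r$ respectively.

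Finally $e(\overline{\mathcal X}_a)$ is $e^{\orb}$ of the inertia stack of $\mathcal X_a$. By Schur's lemma, a lift of a nontrivial automorphism is conjugate to its own multiple by $\zeta$. So the automorphism is conjugate to $s$, and
$$
e(\overline{\mathcal X}_a)\ =\ e^{\orb}(\mathcal X_a)+\sum_{\alpha\ne0}e^{\orb}(\mathcal I_{\alpha,a}).
$$
By Lemma \ref{typeII} the last sum is $0$ or $(r^2-1)P/r^2$ respectively.
\end{proof}

\subsection{Comparison with the S-duality prediction}
The three types of contribution combine into one formula.

\begin{prop}\label{answer}
For all $w\ne0$,
\begin{equation}\label{final}
\KW_w(S)\ =\ \kappa\,\Theta_H(w)+\nu\,\Theta_V^\uparrow(w),
\end{equation}
for a constant $\nu$. If $g\ge2$ then $\nu=-\kappa$. If $g=k=1$ then $\nu=(P-1)/r^2$.
\end{prop}

\begin{proof}
Off $\ell^\perp$ this is Lemma \ref{typeI}. On $\ell^\perp\setminus\ell$ the right hand side is $(\kappa+\nu)1_{\{Q=0\}}$, in agreement with Lemma \ref{typeII}. On $\ell\setminus\{0\}$ it is
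$$
\kappa+\nu\big(1+r^{\frac12\dim V-1}\big).
$$
For $g\ge2$ this is $-r^{2g-3}$ by Lemma \ref{top}, whether $k=1$ or $k>1$. For $g=k=1$ it is $(r+1)P/r^2-1/r$. Both agree with Lemma \ref{typeIII}. In the remaining cases $V=0$, so $\ell^\perp=\ell$. Since $\KW_w$ is constant on $\ell\setminus\{0\}$, we can choose $\nu$ to match it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Irreducibility follows from Lemma \ref{irred}, since there is no $r$-torsion. Section \ref{easy} gives a solution of \eqref{Sdual} for ruled and abelian surfaces. For the others, the right hand side of \eqref{final} is a solution by Lemma \ref{fourier}. It is unique because $1_{\{0\}}$ does not solve \eqref{Sdual}.
\end{proof}

For $g\ge2$, formula \eqref{final} predicts that an extension of the theory to reducible connections should give $Z_0=(r-1)\,r^{2g-3}$.

\end{document}
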